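# A one-step proof of the van Benthem–Icard normal form for monadic logic with counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Benthem and Icard proved that every sentence of depth $k+1$ in monadic first-order logic with cardinality comparison reduces to comparisons between unions of Venn regions, with additive constants at most $2k$. We prove this, for finite and infinite models at once, from one counting identity and one elimination step. The proof gives the same bound for sentences with $k+1$ variables and any depth. We also derive their definability theorems for set quantifiers and tuple counting, and prove their conjecture on bounded arithmetic together with its converse.

## 1. Known results and what is new

The logic MFO(#) is monadic first-order logic with equality, extended by arbitrarily nested comparisons "there are at least as many $\varphi$ as $\psi$". The central result of van Benthem and Icard [BI] is its normal form theorem, Theorem 2 in the corrected arXiv version, whose numbering we follow. Their characterizations of richer monadic logics (Theorems 4–6) rest on this theorem or repeat its proof. Fu and Zhao [FZ] later studied fragments of the second-order logic.

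The only proof of the normal form with its bound that I know is the one in [BI, §§3.1–3.2]. It has four parts:

1. An invariance principle (INV) for arbitrary formulas, justified by automorphisms.
2. A principle (SUB) for moving subformulas out of counting terms.
3. An induction that removes nested comparisons at the price of new existential quantifiers.
4. A second induction that removes the quantifiers. It carries descriptions of the model relative to $n$ free variables, with a moving bound $2(n+k)$. Its base case is left to an "exhaustive check of all cases".

**The new proof.** We fix the outcomes of all the numerical comparisons *before* looking at the sentence. An innermost comparison is then equivalent to a quantifier-free formula, so it can simply be replaced. Only quantifier-free formulas are ever counted. Parts 1–3 and the bookkeeping of part 4 disappear, and the case check becomes the single identity (1) below. The whole proof is Section 3, and it uses no outside results.

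**Further results.** The following appear to be new.

- The bound depends only on the number of parameters in a counting term. Consequently, $k+1$ variables and depth $k+1$ have exactly the same expressive power (Section 4).
- With set quantifiers and tuple counting, the relations definable on finite models are exactly the $\Delta_0$ relations (Section 5). One inclusion is Conjecture 1 of [BI], where only a restricted fragment of $\Delta_0$ was expected.

**Credit.** Eliminating quantifiers from the inside out in monadic logic goes back to Löwenheim and Behmann; see [W]. That definable subsets of a unary structure are unions of regions, apart from the parameters, is a standard observation. It underlies game arguments for generalized quantifiers [KV, PW], as well as (INV). We need it only for quantifier-free formulas, where it is immediate. Further credit for Section 5 is given there.

## 2. The statement

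Fix finitely many unary predicates. Models are nonempty and may be infinite. As in [BI], we assume the axiom of choice.

Formulas are built from $\top$, $\bot$ and the atoms $P(x)$ and $x=y$ by Boolean connectives and *comparisons*
$$\#_x\varphi\succsim\#_y\psi .$$
The term $\#_x\varphi$ binds $x$ and denotes the cardinality of the set of $x$ satisfying $\varphi$. The symbol $\succsim$ means $\ge$. We read $\exists x\,\varphi$ as $\neg(\#_x\bot\succsim\#_x\varphi)$. A formula is *open* if it contains no comparison.

The *depth* of a formula is the nesting depth of its comparisons. This agrees with [BI], where each quantifier or comparison adds one. The *width* is the largest number of free variables of any term $\#_x\varphi$ in the formula.

A sentence of depth $k+1$ has width at most $k$, because each term lies inside at most $k$ other terms. A sentence written with $k+1$ variables also has width at most $k$, whatever its depth.

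A *region* is a cell of the Venn diagram of the predicates, called a state-description in [BI]. The letters $T,U$ denote possibly empty sets of regions. In a model we identify $T$ with its union, so $|T|$ is the sum of the sizes of its regions.

For a cardinal $\kappa$ and an integer $m$, let $\kappa+m$ be the usual integer if $\kappa$ is finite, and $\kappa$ otherwise. Adding $m$ is an order automorphism of the integers followed by the infinite cardinals. Integer constants can therefore be moved across inequalities as usual.

A *$k$-test* is a statement
$$|T|=|U|+m\qquad\text{or}\qquad |T|>|U|+m,\qquad\text{where } |m|\le 2k.$$

**Theorem A.** *Every sentence of width at most $k$, and in particular every sentence of depth $k+1$, is equivalent to a disjunction of conjunctions of $k$-tests. The equivalence holds on all models, finite or infinite.*

*The sign of $m$.* In [BI] the bound is written "$m\le 2k$". Negative values only serve to absorb negation. For $m>0$, the test $|T|=|U|-m$ is the test $|U|=|T|+m$. The test $|T|>|U|-m$ says that $|U|=|T|+m$ and $|U|>|T|+m$ both fail. On finite models it also says that $|T|>|U|$ or $|U|=|T|+j$ for some $0\le j<m$. So on finite models, unnegated tests with $0\le m\le 2k$ suffice.

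On arbitrary models, either negative constants or negated tests must be allowed. Indeed, with no predicates, a $k$-test with $m\ge0$ that holds in a finite model of size greater than $2k$ holds in every infinite model, whereas finiteness is expressible (Section 4).

## 3. The proof

The *type* of an assignment to finitely many variables is the conjunction of all atoms and negated atoms in those variables that it satisfies. There are finitely many types in given variables. With no variables, the only type is $\top$.

**Counting Lemma.** *Let $\alpha$ be open, and let $y_1,\dots,y_n$ be the free variables of $\#_x\alpha$. For each type $\tau$ in these variables there are a set $T$ of regions and an integer $c$ with $|c|\le n$ such that $\#_x\alpha=|T|+c$, in every model and at every assignment of type $\tau$.*

*Proof.* Let $A$ be the set of values of $y_1,\dots,y_n$, and let $B$ be the set being counted. For $x\notin A$, the equalities between $x$ and the $y_i$ are false, and the atoms without $x$ are fixed by $\tau$. So the value of $\alpha$ is determined by the region of $x$. Let $T$ be the set of regions that give the value true; it depends only on $\alpha$ and $\tau$. Since $B$ and $T$ agree outside the finite set $A$,
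$$|B|=|T|+\bigl(|B\cap A|-|T\cap A|\bigr).\tag{1}$$
Both numbers in the bracket lie between $0$ and $n$. Both are determined by $\tau$, which tells us which $y_i$ are equal, which lie in $T$, and which satisfy $\alpha$ when substituted for $x$. ∎

*Proof of Theorem A.* For each $T$, $U$ and $|m|\le 2k$, a model satisfies exactly one of the $k$-tests
$$|T|>|U|+m,\qquad |T|=|U|+m,\qquad |U|>|T|-m.$$
A *profile* is a conjunction that chooses one of these three for every triple $(T,U,m)$. There are finitely many profiles, and every model satisfies one. It suffices to show that our sentence has a constant truth value on the models of each profile. It is then equivalent to the disjunction of the profiles on which it is true.

Fix a profile $\pi$. Take an innermost comparison $\gamma$ in the sentence, say $\#_x\alpha\succsim\#_y\beta$ with $\alpha,\beta$ open. For each type $\tau$ in the free variables of $\gamma$, the lemma turns $\gamma$ into
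$$|T|+c\ \ge\ |U|+d,\qquad\text{where } |c|,|d|\le k.$$
Since $|d-c|\le 2k$, the profile $\pi$ decides this inequality. Hence, on models of $\pi$, the comparison $\gamma$ is equivalent to an open formula: the disjunction of the types $\tau$ for which the answer is yes.

Replace $\gamma$ by this formula. No new free variable appears, so we obtain a sentence of width at most $k$ with one comparison fewer. Repeating the step, we reach an open sentence. It is a Boolean combination of $\top$ and $\bot$, so its truth value is constant. ∎

Each step is effective, so the proof also computes the normal form.

## 4. The normal form is exact

The tests can themselves be written in the logic at the original depth. We use the device from [BI, §3] of moving named elements from one side to the other, allowing here for overlapping and infinite sets.

**Proposition B.** *Every $k$-test is expressed by a sentence of depth at most $k+1$ with at most $k+1$ variables.*

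*Proof.* Up to Boolean combinations, it suffices to express $|T|\rhd|U|+m$, where $\rhd$ is $>$ or $\ge$ and $0\le m\le2k$. The case $m=0$ is immediate. For $m\ge1$, put $p=\lceil m/2\rceil\le k$ and $q=\lfloor m/2\rfloor$. Consider the sentence

> there are distinct $y_1,\dots,y_p\in T\setminus U$ with $\ |T\setminus\{y_1,\dots,y_p\}|\ \rhd\ |U\cup\{y_1,\dots,y_q\}|$.

It has depth $p+1$ and needs $p+1$ variables. It says that $|T\setminus U|\ge p$ and $|T|\rhd|U|+m$.

The second condition implies the first unless $|T|=|U|$ is infinite. For $>$, that case cannot occur. For $\ge$, add it as a disjunct, expressing "$T$ is infinite" by "some $y\in T$ has $|T\setminus\{y\}|\ge|T|$". This needs depth $2\le k+1$ and two variables. ∎

Thus the sentences of depth at most $k+1$, those with at most $k+1$ variables, those of width at most $k$, and the Boolean combinations of $k$-tests all define the same classes of models.

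## 5. Tuple counting and set quantifiers

The same elimination step gives Theorems 4–6 of [BI], without prenex forms or flattening.

The logic MFO($\sharp$) allows terms $\sharp_{\bar x}\varphi$ that count tuples. The logics MSO(#) and MSO($\sharp$) add quantifiers over subsets to MFO(#) and MFO($\sharp$). Let $s=(s_R)_R$ be the vector of region sizes. A sentence *defines* a relation $V$ if it holds exactly in the models with $s\in V$. A relation on only some of the regions is treated by adding dummy coordinates.

A $\Delta_0$ formula is built from polynomial inequalities over $\mathbb N$ by Boolean connectives and quantifiers $\exists w\le t$. Here $t$ is a polynomial in the other variables with natural coefficients.

**Theorem C.** *On finite models, the definable relations are exactly:*

*(a) for MFO($\sharp$), the Boolean combinations of polynomial inequalities with integer coefficients;*

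*(b) for MSO(#), the relations first-order definable in $(\mathbb N,+)$, that is, the semilinear sets;*

*(c) for MSO($\sharp$), the $\Delta_0$ relations.*

*On models of size below $\aleph_\omega$, the definable relations are exactly:*

*(d) for MSO(#), the relations first-order definable in the cardinals below $\aleph_\omega$ with addition.*

Parts (a), (b) and (d) are Theorems 6, 4 and 5 of [BI]. Part (c) contains their Conjecture 1.

The set-quantifier step below is the region-splitting idea of Feferman and Vaught [FV] and of Kuncak and Rinard [KR]. The translations back into logic for (a), (b) and (d) are versions of those in [BI], included for completeness. Like [BI], we use two classical facts about arithmetic:

- The relations definable in $(\mathbb N,+)$ are exactly the semilinear sets, meaning finite unions of sets $b+\mathbb Na_1+\dots+\mathbb Na_r$ with $b,a_j$ vectors of natural numbers [GS].
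- The structure $(\mathbb N,0,\mathrm{succ},<)$ has quantifier elimination [E, §3.2].

### From logic to arithmetic

In each part, call a formula of the stated arithmetical class a *condition*. Conditions are closed under Boolean operations and express every inequality $|T|+c\ge|U|+d$. In (b) and (d), this is because the order and each natural number are definable from addition.

We show by induction that every formula is equivalent to a Boolean combination of atoms in its free variables and conditions on $s$. Set variables in scope are treated as predicates. Applied to sentences, this gives one inclusion in each of (a)–(d). Atoms and connectives are trivial, so two cases remain.

**Comparisons.** Put the two counted formulas in the required form. Distinguish finitely many cases, according to the truth values of the conditions occurring in them and the type $\tau$ of the free variables of the comparison. In each case the counted formulas become open, and it suffices to show that the comparison becomes a condition. For $\#$, this is the Counting Lemma.

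For $\sharp$ on finite models, we check that an open formula has a polynomial count. Rename the counted variables $\bar x$ apart from the parameters. Given $\tau$, the formula is a disjoint disjunction of types that extend $\tau$ to $\bar x$.

To realize one such type, choose the coordinates of $\bar x$ in order. A coordinate required to equal a parameter or an earlier coordinate has one possible value. Any other coordinate must be a new element of a specified region $R$. It has $s_R-j$ possible values, where the number $j$ of distinct elements already named in $R$ is fixed by the type. The count is the product of these factors. This remains true if a region runs out, since a factor is then zero. Summing over the types gives an integer polynomial in $s$.

**Set quantifiers.** A new predicate $X$ splits each region $R$ into $R0=R\setminus X$ and $R1=R\cap X$. Let $s'$ be the refined size vector. By induction, and since $\exists X$ distributes over disjunction, it suffices to treat $\exists X(\tau'\wedge C(s'))$, where $\tau'$ is a type and $C$ a condition.

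Let $\tau$ be $\tau'$ without its literals involving $X$. Let $n_{Ri}$ be the number of distinct elements that $\tau'$ names in $Ri$. The formula is equivalent to
$$\tau\ \wedge\ \exists s'\Bigl(C(s')\wedge\bigwedge_R\bigl(s_R=s'_{R0}+s'_{R1}\ \wedge\ s'_{R0}\ge n_{R0}\ \wedge\ s'_{R1}\ge n_{R1}\bigr)\Bigr).$$
Necessity is clear. Conversely, split each region into parts of the given sizes. The lower bounds let us permute the region so that the named elements lie in the prescribed parts. The new quantifiers can be bounded by $s'_{Ri}\le s_R$, so the second conjunct is a condition in each of (b), (c) and (d).

### From arithmetic to logic

**(a)** It suffices to express $p(s)\ge q(s)$, where $p,q$ have natural coefficients. There are finitely many one-element models up to isomorphism, each definable, so they can be handled separately. In any other model, existentially choose $u\ne v$.

The formulas $\bot$, $x=u$ and $R(x)$ have $0$, $1$ and $s_R$ solutions in $x$. Suppose $\alpha$ has $a$ solutions in $\bar x$ and $\beta$ has $b$ solutions in a disjoint tuple $\bar y$. Then $\alpha\wedge\beta$ has $ab$ solutions in $\bar x\bar y$, and
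$$\Bigl(z=u\wedge\alpha\wedge\bigwedge_i y_i=u\Bigr)\ \vee\ \Bigl(z=v\wedge\beta\wedge\bigwedge_i x_i=u\Bigr)$$
has $a+b$ solutions in $z\bar x\bar y$. So $p(s)$ and $q(s)$ are values of counting terms, which we compare.

**(b)** We have $s\in b+\mathbb Na_1+\dots+\mathbb Na_r$ exactly when the regions can be partitioned as follows. Each region $R$ consists of $b_R$ singletons and, for each $j$, of $(a_j)_R$ possibly empty sets labelled $j$. All sets with the same label have the same size. This is a sentence of MSO(#), and finite unions are disjunctions.

**(c)** We use the standard coding of numbers by digits. Let $n=\sum_R s_R\ge1$ be the size of the model. For a given $\Delta_0$ formula, composing its polynomial bounds gives a constant $d$ such that every quantified number is below $(n+1)^d$.

Replace each quantified number $w$ by $d$ quantified sets, putting
$$w=\sum_{i<d}|W_i|\,(n+1)^i,$$
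and retain its bound $w\le t$ as a conjunct. Each $|W_i|$ ranges over $0,\dots,n$, so $w$ ranges over all numbers below $(n+1)^d$. Every atom and every bound becomes a polynomial inequality in sizes of sets. These are expressible by (a), with the set variables treated as predicates.

**(d)** Write the given formula with atoms $x=y$ and $x+y=z$. For each variable, free or bound, distinguish whether it is finite or infinite. A sum with an infinite summand is the maximum of its summands. So each atom becomes a truth value, a statement in $(\mathbb N,+)$ about finite variables, or a statement about the order of infinite variables.

In a disjunctive normal form, an existential quantifier of one kind passes over the conjuncts of the other kind. By induction, each case for the free variables therefore gives a Boolean combination of formulas of $(\mathbb N,+)$ and formulas of the order $\aleph_0<\aleph_1<\cdots$.

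The cases are expressible because finiteness is. Formulas of $(\mathbb N,+)$ are expressible by the construction in (b), applied to the finite regions. By quantifier elimination, the order formulas are Boolean combinations of statements

> at least $d$ infinite cardinals lie in $[\kappa,\lambda)$,

where $d\ge1$, $\lambda$ is a region size, and $\kappa$ is a region size or $0$. Such a statement says that there are infinite subsets $X_1,\dots,X_d$ with $\kappa\le|X_1|<\dots<|X_d|<\lambda$. This is a sentence of MSO(#). ∎
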